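\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}^*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\newcommand{\hyp}[1]{\ensuremath{(\bm{\mathcal{#1}})}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}
\title[Sharp concentration-compactness for double phase problems]{Sharp concentration-compactness for double phase problems in $\RN$ with variable exponents}
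\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a concentration-compactness principle for double phase Sobolev spaces with variable exponents which separates the two phases. Each atom of each phase obeys the Sobolev inequality with the Aubin--Talenti constant, even where the weight vanishes. Conversely, every family of atoms allowed by the principle occurs. For constant exponents, the principle holds for all $\alpha$-H\"older weights if and only if $q/p<1+\alpha/N$. A variant at infinity is obtained without assuming that the exponents have limits. As an application, we find an explicit Palais--Smale threshold for critical double phase equations of Schr\"odinger type, give conditions under which it is optimal, and obtain existence and concentration of ground states without smallness of the critical terms.
\end{abstract}
\maketitle

\section{Introduction}

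Let $N\ge2$. We study the loss of compactness in critical problems driven by
\[
-\operatorname{div}\mathcal A(x,\nabla u)+V(x)A(x,u)\qquad\text{in }\RN,
\]
where $1<p(\cdot)<q(\cdot)<N$, $a(\cdot)\geq0$, $V(\cdot)\ge0$, and
\[
\mathcal A(x,\xi):=|\xi|^{p(x)-2}\xi+a(x)|\xi|^{q(x)-2}\xi,\qquad A(x,t):=|t|^{p(x)-2}t+a(x)|t|^{q(x)-2}t .
\]
Such operators go back to Zhikov \cite{Zh}; see \cite{CM} for regularity and \cite{CGHW} for the variable exponent setting. The energy density and its critical companion are
\[
\cH(x,t):=t^{p(x)}+a(x)t^{q(x)},\qquad \cG(x,t):=t^{p^*(x)}+a(x)^{\frac{q^*(x)}{q(x)}}t^{q^*(x)},
\]
with $k^*:=Nk/(N-k)$. The embedding $W^{1,\cH}\hookrightarrow L^{\cG}$ was proved, under various hypotheses, by Ho--Winkert \cite{HW}, Cianchi--Diening \cite{CD} and Ha--Ho \cite{HH}.

Ha and Ho \cite{HH0,HH} extended to this embedding the concentration-compactness principle (CCP) of Lions \cite{Li} and its variant at infinity \cite{Ch}. For Lipschitz $p,q,a$ with $\sup q/p<1+1/N$, they showed that the atoms $\nu_i$ of the critical term and $\mu_i$ of the energy satisfy
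\begin{equation}\label{old}
S\min\big\{\nu_i^{1/p^*(x_i)},\nu_i^{1/q^*(x_i)}\big\}\le\max\big\{\mu_i^{1/p(x_i)},\mu_i^{1/q(x_i)}\big\},
\end{equation}
where $S$ is a global, non-explicit embedding constant. A CCP for logarithmic double phase spaces was then given in \cite{ACW}. Bahrouni and Bahrouni \cite{BB} treated general Musielak--Orlicz spaces; their inequalities also involve a global constant and do not distinguish the phases. For a single variable exponent, localized constants were introduced and studied in \cite{FSS1,FSS2,SS}.

Our first aim is to replace \eqref{old} by an exact description of the atoms. Let $\mu^1_x,\mu^2_x,\nu^1_x,\nu^2_x$ be the masses that $|\nabla u_n|^p$, $a|\nabla u_n|^q$, $|u_n|^{p^*}$, $a^{q^*/q}|u_n|^{q^*}$ concentrate at $x$, and let $S_k$ be the Aubin--Talenti constant. Our main result, Theorem~\ref{T.ccp}, gives
\begin{equation}\label{new}
S_{p(x)}(\nu^1_x)^{\frac{p(x)}{p^*(x)}}\le\mu^1_x,\qquad S_{q(x)}(\nu^2_x)^{\frac{q(x)}{q^*(x)}}\le\mu^2_x .
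\end{equation}
Moreover, $\nu_x^1=0$ unless $a(x)=0$, and $\nu^2_x=0$ unless $x\in\overline{\{a>0\}}$. Apart from summability, there is no further constraint (Theorem~\ref{T.conv}). Our hypotheses are weaker than those of \cite{HH}. The data need not be Lipschitz, they need not have limits at infinity, and $q/p$ is unrestricted if $a$ vanishes fast enough. The works \cite{CD,BB} admit endpoint regularity which we exclude, but there \eqref{new} is false (Proposition~\ref{P.sharp}).

The delicate case is the second inequality of \eqref{new} on $\partial\{a>0\}$. No weighted inequality $\|a^{1/q}u\|_{q^*}\le C\|a^{1/q}\nabla u\|_q$ is available for localization, since $u$ may be constant on each component of $\{a>0\}$. We localize instead in $x$ and $\log|u|$ simultaneously, at a spatial scale proportional to $|u|^{-p^*/N}$. On each resulting cell, either the critical $q$-term is negligible or all coefficients are almost constant. The argument draws on Maz'ya's truncation method \cite{Ma} and on Aubin's localization of the best constant \cite{Au}.

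Our second aim concerns the equation
\begin{equation}\label{eq}
-\operatorname{div}\mathcal A(x,\nabla u)+\lambda V(x)A(x,u)=f(x,u)+\theta B(x,u)\qquad\text{in }\RN,
\end{equation}
where $f$ is subcritical and $B$ may be critical in both phases. In \cite{HH}, existence and concentration as $\lambda\to\infty$ are proved for small $\theta$. For constant exponents on bounded domains, Colasuonno and Perera \cite{CP} characterized a compactness threshold variationally. They require $a$ to be bounded away from zero on the support of the critical $q$-term, and their existence theorems require one critical coefficient to be small; see also \cite{FFHW}. Recently, Perera and Winkert \cite{PW} showed, for radial functions, constant exponents and $a(x)=|x|^{-b}$, that the threshold is the smaller of the two single-phase levels. We obtain a threshold of this form for variable exponents and bounded weights that may vanish, without symmetry (Theorem~\ref{T.ps}). It applies for all $\lambda$ if $V$ is coercive, and for large $\lambda$ otherwise. Under conditions of Brezis--Nirenberg type \cite{BN}, it yields ground states and their concentration for \emph{every} $\theta>0$ (Corollary~\ref{C.all}). The use of a steep well to control the mass at infinity follows \cite{BW,ClD}.

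Section~\ref{S2} contains the localized Sobolev inequality on which the paper rests. The CCPs and their optimality are treated in Section~\ref{S3}, and equation \eqref{eq} in Section~\ref{S4}.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $h^-:=\inf_{\RN}h$ and $h^+:=\sup_{\RN}h$. Integrals are over $\RN$ and with respect to Lebesgue measure unless otherwise indicated.
\item $p_1:=p$, $p_2:=q$, $a_1:=1$, $a_2:=a$, $w_j:=a_j^{1/p_j}$, and $\kappa:=N(q-p)/p$.
\item $e_j(u):=(w_j|\nabla u|)^{p_j}$ and $g_j(u):=(w_j|u|)^{p_j^*}$. We write $\cH(u)$ for $\cH(\cdot,|u|)$, and similarly for other integrands. Thus $\cH(\nabla u)=e_1(u)+e_2(u)$ and $\cG(u)=g_1(u)+g_2(u)$.
\item $Z_1:=\{a=0\}$ and $Z_2:=\overline{\{a>0\}}$.
\item $S_k$ is the best constant in $S_k\|v\|_{L^{k^*}}^k\le\|\nabla v\|_{L^k}^k$ on $D^{1,k}(\RN)$. It is positive and continuous in $k\in(1,N)$, and is attained at $(1+|x|^{k/(k-1)})^{-(N-k)/k}$; see \cite{Au,Ta}.
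\item $\wstar$ denotes weak-$*$ convergence of finite Radon measures on $\RN$.
\end{itemize}

\section{Variable exponent spaces}\label{S2}

\subsection{The double phase space}
Except in Proposition~\ref{P.sharp}, we always assume the following.
\begin{enumerate}
\item[\hyp A] $1<p^-$, $q^+<N$, $p(x)<q(x)$ for all $x$, and $a\ge0$ is bounded. There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, whenever $|x-y|\le\rho\le1/2$ and $\rho>0$,
\begin{align}
|p(x)-p(y)|+|q(x)-q(y)|&\le\frac{\omega(\rho)}{\log(1/\rho)},\label{A1}\\
|a(x)-a(y)|&\le\omega(\rho)\big(a(y)+\rho^{\kappa(y)}\big).\label{A2}
\end{align}
\end{enumerate}

\begin{remark}
Condition \eqref{A2} holds if $a\in C^{0,\alpha}$ and $\sup q/p<1+\alpha/N$. Hence \hyp A covers the setting of \cite{HH}. It also holds, with no bound on $q/p$, if $a$ is uniformly continuous with $a^->0$, or if $a=b^\sigma$ with $b\geq0$ bounded and Lipschitz and $\sigma>\max\{1,\kappa^+\}$. In the last case, use $\rho(b+\rho)^{\sigma-1}\le\rho^{1-t}(b+\rho^t)^\sigma$ with $t=\kappa^+/\sigma$. Conditions of this kind are known in regularity theory; compare the vanishing (A1) condition of \cite{HO} and the weights of \cite{BCDM}.
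\end{remark}

Let $W:=W^{1,\cH}(\RN)$ be the space of $u\in W^{1,1}_{\rm loc}(\RN)$ with $\int(\cH(\nabla u)+\cH(u))<\infty$, equipped with the Luxemburg norm of this modular. We use the standard relations between such norms and modulars \cite{CGHW,DHHR}: one is bounded, tends to $0$, or equals $1$ exactly when the other does. We also consider
\[
\cB:=\cB_1+\cB_2,\qquad \cB_j(x,t):=c_j(x)(w_j(x)t)^{r_j(x)},
\]
under the assumption
\begin{enumerate}
\item[\hyp C] $0\le c_j\in L^\infty(\RN)$, $r_j\in C(\RN)$, and $p_j\le r_j\le p_j^*$ for $j=1,2$.
\end{enumerate}
Since the $w_j$ are bounded,
\begin{equation}\label{low}
\cG+\cB\le C_T\min\{t,1\}^{p}\quad(0\le t\le T),\qquad \cB\le C\big(\cG+\min\{t,1\}^p\big)\quad(t\ge0).
\end{equation}

\subsection{A localized Sobolev inequality}
For $1<k<N$ and $c,\beta,\mu\ge0$, put
\[
\Phi(k,c,\beta,\mu):=\min\Big\{S_k^{-1}c^{1-\frac kN}\beta^{\frac kN},\ c\,S_k^{-\frac N{N-k}}\mu^{\frac k{N-k}}\Big\}.
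\]
This function is continuous, and nondecreasing in $c,\beta,\mu$.

\begin{theorem}\label{T.key}
Let $\eps,\delta\in(0,1)$ and $M\ge1$. There is $T>1$ with the following property. If $j\in\{1,2\}$, $u\in W^{1,1}_{\rm loc}(\RN)$, $\int(\cH(\nabla u)+\cG(u))\le M$, and $c:\RN\to[0,M]$ is measurable, then
\begin{equation}\label{key}
\int_{\{|u|>T\}}c\,g_j(u)\le\int_{\{|u|>1\}}\Theta\,e_j(u)+\eps\int_{\{|u|>1\}}\big(\cH(\nabla u)+\cG(u)\big),
\end{equation}
where
\[
\Theta(x):=\Phi\Big(p_j(x),\ \esssup_{B_\delta(x)}c,\ \int_{B_\delta(x)\cap\{|u|>1\}}c\,g_j(u),\ \int_{B_\delta(x)\cap\{|u|>1\}}e_j(u)\Big).
\]
The same then holds for every larger $T$.
\end{theorem}

\begin{proof}
Put $D:=\cH(\nabla u)+\cG(u)$ and $s:=p^*/N$. Fix $\eta\in(0,1/2)$, set $L:=\eta^{-2}$, and let $\tau_0>L$. In this proof, $o(1)$ tends to zero as $\tau_0\to\infty$ with $\eta$ fixed, uniformly in all other variables, including $u$ and $c$. We take $\tau_0$ as large as needed in terms of $\eta$ and $\delta$.

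\smallskip
\textbf{Step 1: the cells.} For $z=(y,\tau)\in\RN\times(\tau_0,\infty)$, let $\rho_z:=Le^{Ls^+}e^{-\tau s(y)}$ and
\begin{align*}
E_z&:=\{x\in B_{\rho_z}(y):\ |\log|u(x)|-\tau|<L\},\\
E_z'&:=\{x\in B_{(1-\eta)\rho_z}(y):\ |\log|u(x)|-\tau|<(1-\eta)L\}.
\end{align*}
We have $\rho_z\le\bar\rho(\tau):=Le^{Ls^+}e^{-\tau s^-}$, and \eqref{A1} gives
\begin{equation}\label{freeze}
\tau\big(|p(x)-p(y)|+|q(x)-q(y)|\big)=o(1)\qquad\text{for }|x-y|\le\bar\rho(\tau).
\end{equation}
In particular, $\rho_{(y,\tau)}=(1+o(1))\rho_{(x,\tau)}$ for such $x,y$. Let
\[
\mathrm d\pi(z):=\frac{\mathrm dy\diff\tau}{2L\,|B_{\rho_z}|},\qquad T:=e^{\tau_0+L}.
\]
Integrating first in $y$ and then in $\tau$, we obtain the pointwise bounds
\begin{equation}\label{cover}
\int\one_{E_z}\diff\pi(z)\le(1+o(1))\one_{\{|u|>1\}},\qquad
\int\one_{E'_z}\diff\pi(z)\ge(1-o(1))(1-\eta)^{N+1}\one_{\{|u|>T\}}.
\end{equation}

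\smallskip
\textbf{Step 2: degenerate cells.} Let $h_z:=e^{-(\tau+L)s(y)\kappa(y)}$, so that $\rho_z^{\kappa(y)}\le C_\eta h_z$. Call $z$ degenerate if $j=2$ and $a(y)\le\eta h_z$. In that case, \eqref{A2} and \eqref{freeze} give $a\le(\eta+o(1))h_z$ and $|u|^{s\kappa}\le(1+o(1))h_z^{-1}$ on $E_z$. Since $s\kappa q^*/q=q^*-p^*$, it follows that
\begin{equation}\label{deg}
g_2(u)=\big(a|u|^{s\kappa}\big)^{q^*/q}g_1(u)\le2\eta D\qquad\text{on }E_z.
\end{equation}

\smallskip
\textbf{Step 3: nondegenerate cells.} For every other $z$, we have $|\log a_j(y)|\le C_\eta\tau$, and \eqref{A2} gives $a_j=(1+o(1))a_j(y)$ on $B_{\rho_z}(y)$. Let $k$ be the minimum of $p_j$ on the closure of this ball, and let $w:=a_j(y)^{1/k}$. Taking logarithms and using \eqref{freeze}, we find on $E_z$ that
\begin{equation}\label{fr2}
(w|u|)^{k^*}=(1+o(1))g_j(u),\qquad |u|^{p^*(y)}=(1+o(1))g_1(u).
\end{equation}
Since $k\le p_j$ and $\cG(u)\ge e^{\tau_0-L}$ on $E_z$, we also have there
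\begin{equation}\label{fr3}
(w|\nabla u|)^k\le a_j(y)\big(|\nabla u|^{p_j}+1\big)\le e_j(u)+o(1)D.
\end{equation}
Let $\zeta(t):=\min\{1,(1-|t|)_+/\eta\}$, and define
\[
v(x):=w|u(x)|\,\zeta\Big(\frac{|x-y|}{\rho_z}\Big)\,\zeta\Big(\frac{\log|u(x)|-\tau}{L}\Big),
\]
with $v=0$ where $u=0$. This is a bounded, compactly supported Sobolev function. It equals $w|u|$ on $E_z'$, and both $v$ and $\nabla v$ vanish a.e.\ outside $E_z$. We have $1/(\eta L)=\eta$, and $1/(\eta\rho_z)\le\eta|u|^{s(y)}$ on $E_z$. Hence
\[
|\nabla v|\le(1+\eta)w|\nabla u|+\eta\,w|u|^{1+s(y)}\qquad\text{a.e. on }E_z.
\]
As $k/k^*+k/N=1$, Young's inequality and \eqref{fr2} yield
\[
\big(w|u|^{1+s(y)}\big)^k\le(w|u|)^{k^*}+|u|^{p^*(y)}\le3D.
\]
By convexity,
\[
|\nabla v|^k\le(1+2\eta)^{k-1}\big[(1+\eta)(w|\nabla u|)^k+3\eta D\big]\qquad\text{a.e. on }E_z .
\]
Thus $v\in W^{1,k}(\RN)$. The Sobolev inequality for $v$, together with \eqref{fr2} and \eqref{fr3}, gives
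\begin{equation}\label{cell}
S_k\Big(\int_{E_z'}g_j(u)\Big)^{1-\frac kN}\le\mu_z:=\int_{E_z}\big(e_j(u)+C_0\eta D\big),
\end{equation}
where $C_0$ depends only on $N$.

\smallskip
\textbf{Step 4: averaging.} Put $\beta_z:=\int_{E_z'}c\,g_j(u)$ and $c_z:=\esssup_{B_{\rho_z}(y)}c$. For nondegenerate $z$, \eqref{cell} gives $S_k\beta_z^{1-k/N}\le c_z^{1-k/N}\mu_z$. Multiplying this by $\beta_z^{k/N}$, or raising it to the power $N/(N-k)$, we get
\[
\beta_z\le\Phi(k,c_z,\beta_z,\mu_z)\,\mu_z .
\]
We may assume $2\bar\rho(\tau_0)<\delta$. If $x\in E_z$, then $B_{\rho_z}(y)\subset B_\delta(x)$ and $|k-p_j(x)|\le\eta$. Also $E_z\subset\{|u|>1\}$. So $c_z$, $\beta_z$ and $\mu_z-C_0\eta M$ do not exceed the last three arguments of $\Phi$ in the definition of $\Theta(x)$.

All these arguments lie in a compact set determined by $N,p^-,q^+,M$, on which $\Phi$ is bounded and uniformly continuous. Therefore
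\[
\int_{E_z'}c\,g_j(u)\le\int_{E_z}\big(\Theta e_j(u)+\varpi(\eta)D\big),
\]
where $\varpi(\eta)\to0$ as $\eta\to0$, and $\varpi$ depends only on $N,p^-,q^+,M$. By \eqref{deg}, this also holds for degenerate $z$ if we take $\varpi(\eta)\ge2M\eta$. Now integrate with respect to $\pi$, and use Tonelli's theorem, \eqref{cover} and the boundedness of $\Theta$. Choosing first $\eta$ small and then $\tau_0$ large gives \eqref{key}.
\end{proof}

\begin{corollary}\label{C.emb}
For each $M\ge1$ there is $C_M$ such that
\begin{equation}\label{mod}
\int\cG(u)\le C_M\Big(\int_{\{|u|>1\}}\cH(\nabla u)+\int\min\{|u|,1\}^p\Big)
\end{equation}
whenever $\int(\cH(\nabla u)+\cG(u))\le M$. Moreover, $W\hookrightarrow L^{\cG}(\RN)$.
\end{corollary}

\begin{proof}
Add \eqref{key} for $j=1,2$, with $c=1$ and $\eps=\delta=1/4$. Use \eqref{low} on $\{|u|\le T\}$, and absorb $\frac12\int\cG(u)$. This proves \eqref{mod}.

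A bounded $u\in W\setminus\{0\}$ has $\cG(u)\in L^1$ by \eqref{low}, so we may normalize it by $\int\cG(u)=1$. Then either $\int\cH(\nabla u)>1$, or \eqref{mod} applies with $M=2$. In both cases $\|u\|_W$ is bounded below by a positive constant. This proves the embedding inequality for bounded $u$. Truncation and Fatou's lemma give it in general.
\end{proof}

\subsection{The solution space}
For the potential we assume
\begin{enumerate}
\item[\hyp V] $0\le V\in L^1_{\rm loc}(\RN)$ and $V_\infty:=\sup\{K\ge0:\ |\{V<K\}|<\infty\}\in(0,\infty]$.
\end{enumerate}
This includes both classes of potentials in \cite{HH}. For $\lambda>0$, let $\|\cdot\|_\lambda$ be the Luxemburg norm of
\[
\cM_\lambda(u):=\int\big(\cH(\nabla u)+\lambda V\cH(u)\big).
\]
In \cite{HH}, the next estimate requires a logarithmic decay condition on $p$ when $\essinf V=0$. That condition is unnecessary.

\begin{lemma}\label{L.V}
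If \hyp V holds, then $\|u\|_W\le C_\lambda\|u\|_\lambda$ for all $u\in C_c^\infty(\RN)$.
\end{lemma}

\begin{proof}
Fix $0<K<V_\infty$ and let $E:=\{V<K\}$. If $\|u\|_\lambda\le1$, then $|\{|u|>1\}|\le m_0:=|E|+1/(\lambda K)$. So $v:=(|u|-1)_+$ satisfies $\|\nabla v\|_{L^1}\le m_0+1$. The Sobolev inequality in $W^{1,1}$ gives $\|v\|_{L^1}\le Cm_0^{1/N}(m_0+1)$. By homogeneity, $\|u\|_{L^1(E)}\le C\|u\|_\lambda$ for all $u\in C_c^\infty(\RN)$.

Suppose that $\|u_n\|_W=1$ and $\|u_n\|_\lambda\to0$. Since $\cH(x,t)\le\eps\cG(x,t)+C_\eps t$, Corollary~\ref{C.emb} gives
\[
1\le\Big(1+\frac1{\lambda K}\Big)\cM_\lambda(u_n)+\eps\int\cG(u_n)+C_\eps\|u_n\|_{L^1(E)}\le C\eps+o(1).
\]
This is impossible for small $\eps$.
\end{proof}

Let $X$ be the closure of $C_c^\infty(\RN)$ in the Banach space $\{u\in W:V\cH(u)\in L^1\}$, normed by $\|u\|_W+\|u\|_\lambda$. It does not depend on $\lambda$. By Lemma~\ref{L.V}, each $\|\cdot\|_\lambda$ is an equivalent norm on $X$, so $X$ is the space $X_V$ of \cite{HH}. It is reflexive, because $u\mapsto(w_j\nabla u,(1+V)^{1/p_j}w_ju)_{j=1,2}$ identifies it with a closed subspace of a product of the reflexive spaces $L^{p_j(\cdot)}(\RN)$.

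\section{The concentration-compactness principles}\label{S3}

\subsection{Statements of the principles}
We state the results in $W$. They apply to $X$ because $X\hookrightarrow W$.

\begin{theorem}\label{T.ccp}
Assume \hyp A. Let $u_n\rightharpoonup u$ in $W$, and let $e_j(u_n)\wstar\mu^j$ and $g_j(u_n)\wstar\nu^j$ for $j=1,2$. Then there are at most countable sets $I_j\subset Z_j$ and positive numbers $\mu_x^j,\nu^j_x$, $x\in I_j$, such that
\begin{gather}
\nu^j=g_j(u)+\sum_{x\in I_j}\nu^j_x\delta_x,\qquad \mu^j\ge e_j(u)+\sum_{x\in I_j}\mu^j_x\delta_x,\label{atoms}\\
S_{p_j(x)}\,(\nu^j_x)^{p_j(x)/p_j^*(x)}\le\mu^j_x\qquad\text{for all }x\in I_j.\label{sharp}
\end{gather}
If, in addition, \hyp C holds and $\cB(u_n)\wstar\nu$, then
\begin{equation}\label{Batoms}
\cB(u)\le\nu\le\cB(u)+\sum_{j=1}^2\ \sum_{x\in I_j,\ r_j(x)=p_j^*(x)}\hat c_j(x)\,\nu^j_x\,\delta_x,
\end{equation}
where $\hat c_j(x):=\lim_{\delta\to0}\esssup_{B_\delta(x)}c_j$.
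\end{theorem}

\begin{theorem}\label{T.inf}
Assume \hyp A, and let $\{u_n\}$ be bounded in $W$. Let $P_j$ be the set of limit points of $p_j(x)$ as $|x|\to\infty$, and put
\[
\mu^j_\infty:=\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c}e_j(u_n),\qquad
\nu^j_\infty:=\lim_{T\to\infty}\lim_{R\to\infty}\limsup_{n\to\infty}\int_{B_R^c\cap\{|u_n|>T\}}g_j(u_n).
\]
Then
\[
\min_{k\in P_j}S_k\,(\nu^j_\infty)^{k/k^*}\le\mu^j_\infty,\qquad j=1,2.
\]
If \hyp V holds with $V_\infty=\infty$ and $\{u_n\}$ is bounded in $X$, then removing the restriction $|u_n|>T$ does not change $\nu^j_\infty$.
\end{theorem}

In general that restriction is needed. Take constant exponents and a periodic weight supported in well separated balls. Translate to infinity a test function equal to $1$ on one ball and to $0$ on the others. Then $e_2(u_n)=0$, while $\int g_2(u_n)$ is a positive constant.

The next theorem is the converse of Theorem~\ref{T.ccp}. The sets $I_1$ and $I_2$ in it may intersect.

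\begin{theorem}\label{T.conv}
Assume \hyp A. For $j=1,2$, let $I_j\subset Z_j$ be at most countable, and let $\mu^j_x,\nu^j_x>0$ satisfy \eqref{sharp} and $\sum_{x\in I_j}\mu^j_x<\infty$. Then there are $u_n\in C_c^\infty(\RN)$ with $u_n\rightharpoonup0$ in $W$ and
\[
e_j(u_n)\wstar\sum_{x\in I_j}\mu^j_x\delta_x,\qquad g_j(u_n)\wstar\sum_{x\in I_j}\nu^j_x\delta_x\qquad(j=1,2).
\]
\end{theorem}

Finally, $\omega(0+)=0$ cannot be weakened to boundedness of $\omega$ in either \eqref{A1} or \eqref{A2}.

\begin{proposition}\label{P.sharp}
\textup{(i)} Let $1<p<q<N$ be constants. There are a bounded $a\ge0$ with $a^{1/\kappa}$ Lipschitz, and a sequence $u_n\rightharpoonup0$ in $W$, such that $\mu^2=0$ and $\nu^2$ is a positive multiple of $\delta_0$. Consequently, for $\alpha\in(0,1]$, the conclusion of Theorem~\ref{T.ccp} holds for all bounded nonnegative $a\in C^{0,\alpha}(\RN)$ if and only if $q/p<1+\alpha/N$.

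\textup{(ii)} Inequality \eqref{sharp} can fail when $a\equiv0$ and $p$ is log-H\"older continuous.
\end{proposition}

\subsection{Proofs of the principles}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.ccp}}]
Passing to a subsequence, we may assume $u_n\to u$ a.e. By Corollary~\ref{C.emb}, $\int(\cH(\nabla u_n)+\cG(u_n))\le M$ for some $M\geq1$. Fix $j$. Fatou's lemma gives $\bar\nu:=\nu^j-g_j(u)\ge0$.

Let $\varphi\in C_c(\RN)$ with $0\le\varphi\le1$, and put $\varphi^\delta(x):=\sup_{B_\delta(x)}\varphi$. Let $\chi_\delta$ be a Lipschitz function with $\one_{B_\delta}\le\chi_\delta\le\one_{B_{2\delta}}$. Apply Theorem~\ref{T.key} to $u_n$ with $c=\varphi$. The first entry of $\Phi$ gives
\[
\int\varphi\,g_j(u_n)\le\int\varphi\,g_j(\min\{|u_n|,T\})+\int\varphi^\delta S_{p_j}^{-1}\big(\chi_\delta*g_j(u_n)\big)^{p_j/N}e_j(u_n)+\eps M .
\]
The functions $\chi_\delta*g_j(u_n)$ are equi-Lipschitz, so they converge locally uniformly to $\chi_\delta*\nu^j$. Let $n\to\infty$, using dominated convergence in the first term on the right, and then let $\eps\to0$. We get
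\[
\int\varphi\diff\bar\nu\le\int\varphi^\delta S_{p_j}^{-1}(\chi_\delta*\nu^j)^{p_j/N}\diff\mu^j .
\]
Letting $\delta\to0$ gives the inequality between measures
\begin{equation}\label{meas}
\mathrm d\bar\nu(x)\le S_{p_j(x)}^{-1}\,\nu^j(\{x\})^{p_j(x)/N}\diff\mu^j(x).
\end{equation}
Thus $\bar\nu$ is carried by the set $I_j$ of atoms of $\nu^j$. Put $\nu^j_x:=\nu^j(\{x\})$ and $\mu^j_x:=\mu^j(\{x\})$. Evaluating \eqref{meas} on $\{x\}$ proves \eqref{sharp}. The functional $v\mapsto\int\varphi\,e_j(v)$ is convex and continuous, hence weakly lower semicontinuous. So $\mu^j\ge e_j(u)$, and \eqref{atoms} follows.

Clearly $I_2\subset Z_2$. If $a(x_0)>0$, choose a ball about $x_0$ on which $\inf a>0$ and $p\le k_1<k_2\le q$ for some constants $k_1,k_2$. On this ball, the bound on $\int g_2(u_n)$ bounds $u_n$ in $L^{k_2^*}$. Hence $g_1(u_n)\le1+|u_n|^{k_1^*}$ is equi-integrable there, and $x_0\notin I_1$.

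The first inequality in \eqref{Batoms} is Fatou's lemma. For the second, use
\[
Y^{r_j}\le\min\{Y,T\}^{r_j}+T^{r_j-p_j^*}\big(Y^{p_j^*}-\min\{Y,T\}^{p_j^*}\big)\qquad(Y\ge0,\ T\ge1)
\]
with $Y=w_j|u_n|$. Multiply by $\varphi c_j$, and replace $c_j$ in the last term by a bounded continuous $\tilde c\ge\hat c_j$. This is allowed because $\hat c_j\ge c_j$ a.e. Letting $n\to\infty$ and then $T\to\infty$, we obtain
\[
\limsup_{n\to\infty}\int\varphi\,\cB_j(u_n)\le\int\varphi\,\cB_j(u)+\sum_{x\in I_j,\ r_j(x)=p_j^*(x)}\varphi(x)\tilde c(x)\nu^j_x .
\]
The bounded upper semicontinuous function $\hat c_j$ is a decreasing limit of such functions $\tilde c$. This proves \eqref{Batoms}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.inf}}]
Let $M$ be as above, and fix $\eps$. For $T$ large, apply Theorem~\ref{T.key} with $\delta=1/2$ and $c=\one_{B_R^c\cap\{|u_n|>T\}}$. This is legitimate because $T$ does not depend on $c$. With $\beta_n:=\int c\,g_j(u_n)$, we get
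\[
\beta_n\le\Psi_R(\beta_n)\int_{B_{R-1}^c}e_j(u_n)+\eps M,\qquad \Psi_R(\beta):=\sup_{|x|\ge R-1}S_{p_j(x)}^{-1}\beta^{p_j(x)/N}.
\]
The functions $\Psi_R$ are continuous and nondecreasing. As $R\to\infty$, they converge locally uniformly to $\Psi(\beta):=\max_{k\in P_j}S_k^{-1}\beta^{k/N}$. Let $n,R,T\to\infty$ in this order, and then let $\eps\to0$. The result is $\nu^j_\infty\le\Psi(\nu^j_\infty)\mu^j_\infty$, which gives the asserted inequality.

For the last statement, \eqref{low} gives, for every $K>0$,
\[
\int_{B_R^c\cap\{|u_n|\le T\}}g_j(u_n)\le C_T\big(|\{V<K\}\setminus B_R|+C/K\big).
\]
Let $R\to\infty$ and then $K\to\infty$.
\end{proof}

Call $(j,y)$ \emph{admissible} if $j=1$ and $a(y)=0$, or if $j=2$ and $a(y)>0$. For such a pair and a function $U$, write
\begin{equation}\label{bub}
k:=p_j(y),\qquad U_\rho(x):=w_j(y)^{-1}\rho^{1-N/k}\,U\Big(\frac{x-y}\rho\Big).
\end{equation}

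\begin{lemma}\label{L.bub}
Let $(j,y)$ be admissible, $i\ne j$, and $U\in C_c^\infty(\RN)$. As $\rho\to0$,
\[
\int e_j(U_\rho)\to\int|\nabla U|^k,\qquad\int g_j(U_\rho)\to\int|U|^{k^*},\qquad\int\big(e_i(U_\rho)+g_i(U_\rho)+\cH(U_\rho)\big)\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{A1}, $\rho^{h(x)-h(y)}\to1$ uniformly on $B_{R\rho}(y)$, for each $R$ and each $h\in\{p,q,p^*,q^*\}$. The first two limits follow by a change of variables.

In the rest of the proof, exponents are evaluated at $y$. If $j=2$, then $\int e_1(U_\rho)=O(\rho^{N-Np/q})$ and $\int g_1(U_\rho)=O(\rho^{N-Np^*/q^*})$. If $j=1$, then \eqref{A2} gives $w_2=o(\rho^{N/p-N/q})$ on the support of $U_\rho$. Hence $w_2|\nabla U_\rho|=o(\rho^{-N/q})$ and $w_2|U_\rho|=o(\rho^{-N/q^*})$, so $\int(e_2(U_\rho)+g_2(U_\rho))\to0$. In both cases $w_l|U_\rho|=O(\rho^{1-N/p_l})$ for $l=1,2$, which gives $\int\cH(U_\rho)=O(\rho)$.
\end{proof}

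\begin{proof}[\textbf{Proof of Theorem~\ref{T.conv}}]
On the connected set of nonzero $U\in C_c^\infty(\RN\setminus\{0\})$, the Sobolev quotient has infimum $S_k$ and is unbounded. So every pair $(\mu,\nu)$ with $\mu>S_k\nu^{k/k^*}>0$ equals $(\int|\nabla U|^k,\int|U|^{k^*})$ for some such $U$.

Fix $j$, $x\in I_j$ and $\eps>0$. If $j=1$, take $y=x$. If $j=2$, take $y\ne x$ close to $x$ with $a(y)>0$. Lemma~\ref{L.bub} and the continuity of $S_k$ provide $v\in C_c^\infty(B_\eps(x)\setminus\{x\})$ such that, for $i\neq j$,
\[
\Big|\int e_j(v)-\mu^j_x\Big|+\Big|\int g_j(v)-\nu^j_x\Big|+\int\big(e_i(v)+g_i(v)+\cH(v)\big)<\eps .
\]
Enumerate the pairs $(j,x)$. For the first $n$ of them, choose such functions successively, with $\eps\le n^{-2}$ and with disjoint supports. This is possible even at points of $I_1\cap I_2$, since each support avoids its own point $x$. Let $u_n$ be their sum.

By \eqref{sharp}, the $\nu^j_x$ are summable. The sequence $u_n$ is bounded in $W$, and $\int\cH(u_n)\to0$, so $u_n\rightharpoonup0$. The required convergence of measures follows from the construction.
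\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{P.sharp}}]
Let $\rho_n:=4^{-n}$ and $y_n:=(4\rho_n,0,\dots,0)$. The balls $B_{2\rho_n}(y_n)$ are disjoint. Fix $U\in C_c^\infty(B_2)$ with $U=1$ on $B_1$. For $k\in(1,N)$, put
\[
u_n(x):=\rho_n^{1-N/k}\,U\big((x-y_n)/\rho_n\big).
\]

(i) Take $k=p$ and $a(x):=\sum_n(\rho_n-|x-y_n|)_+^\kappa$. Then $e_2(u_n)\equiv0$, $\int e_1(u_n)=\int|\nabla U|^p$, and $\int\cH(u_n)\to0$. Since $\kappa/q=N/p-N/q$, scaling gives
\[
\int g_2(u_n)=\int_{B_1}(1-|\xi|)^{\kappa q^*/q}\diff\xi>0 .
\]
This proves the first assertion. If $q/p\ge1+\alpha/N$, that is, $\kappa\ge\alpha$, this weight belongs to $C^{0,\alpha}$. If $\kappa<\alpha$, Theorem~\ref{T.ccp} applies.

(ii) Let $0\le\psi\in C_c^\infty(B_1)$ and
\[
p(x):=k+\sum_{n\ge n_0}\frac{\psi((x-y_n)/\rho_n)}{\log(1/\rho_n)},
\]
with $n_0$ so large that $p^+<N$. The summands have disjoint supports. Over distances at most $\rho\le1/2$, each varies by at most $C\min\{1,\rho/\rho_n\}/\log(1/\rho_n)\le C/\log(1/\rho)$. So $p$ is log-H\"older continuous, and $p(0)=k$. We have $u_n\rightharpoonup0$ and $\int e_1(u_n)=\int|\nabla U|^k$, whereas
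\[
\int g_1(u_n)\to\int e^{Nk^*\psi/k^2}|U|^{k^*}.
\]
This limit is arbitrarily large for suitable $\psi$, so \eqref{sharp} fails at the origin.
\end{proof}

\section{The existence and concentration of solutions}\label{S4}

\subsection{Statements of the results}
We consider \eqref{eq} with $\lambda,\theta>0$ and, as in \cite{HH},
\[
f(x,t):=\sum_{j=1}^2b_jw_j^{\ell_j}|t|^{\ell_j-2}t,\qquad B(x,t):=\sum_{j=1}^2c_jw_j^{r_j}|t|^{r_j-2}t .
\]
Throughout this section we assume \hyp A, \hyp C, \hyp V and
\begin{enumerate}
\item[\hyp S] $\ell_j\in C(\RN)$, $(p_j^*-\ell_j)^->0$, $0\le b_j\in L^{p_j^*/(p_j^*-\ell_j)}(\RN)$, $b_1>0$ a.e., and
\[
m:=\min\{\ell_1^-,\ell_2^-,r_1^-,r_2^-\}>q^+ .
\]
\end{enumerate}
All of these follow from the hypotheses of \cite[Theorem 4.1]{HH}. Weak solutions are the critical points of the $C^1$ functional $J_\lambda:X\to\mathbb R$ given by
\[
J_\lambda(u):=\sum_{j=1}^2\int\Big[\frac{e_j(u)+\lambda V(w_j|u|)^{p_j}}{p_j}-\frac{b_j(w_j|u|)^{\ell_j}}{\ell_j}-\frac{\theta\cB_j(u)}{r_j}\Big].
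\]
A \emph{ground state} is a nontrivial solution of least energy.

The energy of a bubble of phase $j$ at $x$ is
\[
\cE_j(x):=\frac1N\,S_{p_j(x)}^{N/p_j(x)}\big(\theta c_j(x)\big)^{1-N/p_j(x)}\in(0,\infty].
\]
To include bubbles that escape to infinity, we set
\[
\Sigma_1^\gamma:=\{r_1>p^*-\gamma,\ (q-p)a<\gamma\},\qquad\Sigma_2^\gamma:=\{r_2>q^*-\gamma,\ a>0\},
\]
and define the threshold
\[
d^*(\theta):=\min_{j=1,2}\ \lim_{\gamma\to0^+}\ \essinf_{\Sigma_j^\gamma}\cE_j .
\]
The essential infimum over a null set is $\infty$.

\begin{theorem}\label{T.ps}
\textup{(i)} Let $\theta,\lambda_0>0$ and $d<d^*(\theta)$. There is $\Lambda<\infty$ such that $J_\lambda$ satisfies $\mathrm{(PS)}_c$ for all $c\le d$, whenever $\lambda\ge\lambda_0$ and $\lambda V_\infty>\Lambda$. In particular, if $V_\infty=\infty$, then $\mathrm{(PS)}_c$ holds for all $\lambda>0$ and all $c<d^*(\theta)$.

\textup{(ii)} Let $r_j\equiv p_j^*$, let $c_1,c_2$ be continuous, and let $V\in L^\infty_{\rm loc}(\RN)$. Then, for every $\lambda>0$, $\mathrm{(PS)}_c$ fails at each finite level $c=\cE_j(y)$ with $y\in Z_j$. Suppose also that either $\Sigma_1^\gamma$ is bounded for some $\gamma>0$, or $p,c_1$ are constant and $Z_1\ne\emptyset$. Then
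\[
d^*(\theta)=\min\Big\{\inf_{Z_1}\cE_1,\ \inf_{Z_2}\cE_2\Big\},
\]
and $\mathrm{(PS)}_c$ fails at $c=d^*(\theta)$ if this number is finite.
\end{theorem}

Let $X_0:=\{u\in X:Vu=0\text{ a.e.}\}$. The restriction $J_\infty:=J_\lambda|_{X_0}$ does not depend on $\lambda$. Suppose, as in \cite{HH}, that $V$ is continuous and $V^{-1}(0)$ is the closure of a bounded smooth domain $\Omega_V$. Then the critical points of $J_\infty$ vanish a.e.\ outside $\Omega_V$ and solve
\[
-\operatorname{div}\mathcal A(x,\nabla u)=f(x,u)+\theta B(x,u)\ \text{ in }\Omega_V,\qquad u=0\ \text{ on }\partial\Omega_V .
\]
We do not need this extra regularity below. Put
\[
d_\lambda:=\inf_{u\in X\setminus\{0\}}\max_{t\ge0}J_\lambda(tu),\qquad d_\infty:=\inf_{u\in X_0\setminus\{0\}}\max_{t\ge0}J_\infty(tu).
\]

\begin{theorem}\label{T.ex}
\textup{(i)} For each $\lambda>0$, \eqref{eq} has a ground state for all sufficiently small $\theta$.

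\textup{(ii)} If $V_\infty=\infty$ and $d_\lambda<d^*(\theta)$, then \eqref{eq} has a ground state.

\textup{(iii)} Let $X_0\ne\{0\}$ and $d_\infty<d^*(\theta)$. Then \eqref{eq} has a ground state $u_\lambda$ for all large $\lambda$. Every sequence $\lambda_n\to\infty$ has a subsequence along which $\|u_{\lambda_n}-u_0\|_{\lambda_n}\to0$ and $d_{\lambda_n}\to d_\infty$, where $u_0$ is a ground state of $J_\infty$.
\end{theorem}

As $\theta\to0$, $d^*(\theta)\to\infty$, while $d_\infty$ stays bounded if $X_0\neq\{0\}$. So (i) and (iii) extend Theorem 4.1 and the concentration statement of Theorem 4.2 in \cite{HH}. The next estimate holds for all $\theta$.

\begin{theorem}\label{T.bn}
Let $(j,y)$ be admissible, $c_j(y)>0$ and $\alpha\in(0,1]$. Suppose that, in a neighborhood of $y$, $r_j=p_j^*$, $V$ is bounded, $b_j\ge b_0>0$, and
\[
|p_j(x)-p_j(y)|+|c_j(x)-c_j(y)|+|a(x)-a(y)|\le C|x-y|^\alpha .
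\]
If $j=1$, suppose also that $a(x)\le C|x-y|^{\kappa(y)+\alpha}$ there. Finally, with all exponents evaluated at $y$, assume $N(1-\ell_j/p_j^*)<\sigma_j$, where
\[
\sigma_1:=\min\Big\{\alpha,\frac{N-p}{p-1}\Big\},\qquad\sigma_2:=\min\Big\{\alpha,\frac{N(q-p)}q,\frac{p(N-q)}{q(q-1)}\Big\}.
\]
Then $d_\lambda<\cE_j(y)$ for all $\lambda,\theta>0$. If $V=0$ near $y$, then also $d_\infty<\cE_j(y)$.
\end{theorem}

Thus the energy conditions of Theorem~\ref{T.ex} can be verified whenever $d^*(\theta)$ is attained at such a point. Here is a model case. We do not claim that the ranges of $\ell_1,\ell_2$ are optimal.

\begin{corollary}\label{C.all}
Let $p,q$ and $c_1,c_2>0$ be constants, with $q/p<1+1/N$ and $r_j=p_j^*$, and let $a$ be Lipschitz. Suppose there is an open ball in which $V=0$, $b_1,b_2\ge b_0>0$, and $a$ has a zero but does not vanish identically. Let $\ell_j\in(q,p_j^*)$ be constants with
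\[
N\Big(1-\frac{\ell_1}{p^*}\Big)<\min\Big\{1-\kappa,\frac{N-p}{p-1}\Big\},\qquad N\Big(1-\frac{\ell_2}{q^*}\Big)<\min\Big\{\frac{N(q-p)}q,\frac{p(N-q)}{q(q-1)}\Big\}.
\]
Then the conclusion of Theorem~\ref{T.ex}\textup{(iii)} holds for every $\theta>0$. If $V_\infty=\infty$, then \eqref{eq} has a ground state for all $\lambda,\theta>0$.
\end{corollary}

\subsection{Proofs of the results}
We use two elementary facts. First, for $k$ in a compact subset of $(1,\infty)$ and $\eps>0$, homogeneity and uniform continuity give
\begin{equation}\label{elem}
\big||\xi+\zeta|^{k-2}(\xi+\zeta)\cdot\xi-|\xi|^k\big|+|\zeta|^{k-1}|\xi|+\big||\xi+\zeta|^k-|\xi|^k\big|\le\eps|\xi|^k+C_\eps|\zeta|^k .
\end{equation}
The second is the argument of Brezis and Lieb \cite{BL}.
\begin{enumerate}
\item[(BL)] Let $h_n\to0$ a.e., and let $k_n\geq0$ be bounded in $L^1$. If for each $\eps>0$ there is $H_\eps\in L^1$ with $|h_n|\le\eps k_n+H_\eps$, then $h_n\to0$ in $L^1$.
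\end{enumerate}
It follows from dominated convergence applied to $(|h_n|-\eps k_n)_+$. We also note that, by Young's inequality,
\begin{equation}\label{sub}
b_j(w_j|u|)^{\ell_j}\le\eps g_j(u)+C_\eps b_j^{p_j^*/(p_j^*-\ell_j)} .
\end{equation}

\begin{lemma}\label{L.ps}
Let $d,\lambda_0>0$. There are $\theta_0=\theta_0(d,\lambda_0)>0$ and, if $d<d^*(\theta)$, a finite $\Lambda=\Lambda(\theta,d,\lambda_0)$ with the following property. Let the sequence $\lambda_n\ge\lambda_0$ be constant or tend to $\infty$, and let $u_n\in X$ satisfy
\[
\limsup_{n\to\infty}J_{\lambda_n}(u_n)\le d,\qquad\sup_{\|v\|_{\lambda_n}\le1}|\langle J'_{\lambda_n}(u_n),v\rangle|\to0 .
\]
Assume either \textup{(a)} $\theta<\theta_0$, or \textup{(b)} $d<d^*(\theta)$ and $\lim\lambda_nV_\infty>\Lambda$. Then, along a subsequence, $\|u_n-u\|_{\lambda_n}\to0$ for some $u\in X$. If $\lambda_n\to\infty$, then $u\in X_0$.
\end{lemma}

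\begin{proof}
\textbf{Step 1: bounds.} By \hyp S, every term of $J_{\lambda_n}(u_n)-\frac1m\langle J_{\lambda_n}'(u_n),u_n\rangle$ is nonnegative, and their sum is at least $(\frac1{q^+}-\frac1m)\cM_{\lambda_n}(u_n)$. Hence $\|u_n\|_{\lambda_n}$ is bounded, and this sum is at most $d+o(1)$.

Along a subsequence, $u_n\rightharpoonup u$ in $X$ and $u_n\to u$ a.e. If $\lambda_n\to\infty$, Fatou's lemma gives $u\in X_0$. In either case $\|u\|_{\lambda_n}$ is independent of $n$, so $v_n:=u_n-u$ has $\|v_n\|_{\lambda_n}$ bounded. By Lemma~\ref{L.V} and Corollary~\ref{C.emb}, there is $M=M(d,\lambda_0)\geq1$ with $\int(\cH(\nabla v_n)+\cG(v_n))\le M$ for large $n$. Put
\[
\Omega_n:=\{|v_n|>1\},\quad Q_n:=\int_{\Omega_n}\cH(\nabla v_n),\quad P_n:=\lambda_n\int V\cH(v_n),\quad Y_n:=\int\min\{|v_n|,1\}^p .
\]
By \eqref{low} and \eqref{mod}, there is $C_1=C_1(d,\lambda_0)$ such that
\begin{equation}\label{p1}
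\int\big(\cG(v_n)+\cB(v_n)\big)\le C_1(Q_n+Y_n).
\end{equation}
For $0<K<V_\infty$, dominated convergence on $\{V<K\}$ gives
\begin{equation}\label{p2}
Y_n\le\frac{P_n}{\lambda_nK}+o(1).
\end{equation}

\smallskip
\textbf{Step 2: removing the weak limit.} Let
\[
D_n:=\big(\mathcal A(x,\nabla u_n)-\mathcal A(x,\nabla u)\big)\cdot\nabla v_n\ge0 .
\]
By \eqref{elem}, \eqref{sub} and (BL), the functions
\[
f(x,u_n)v_n,\qquad B(x,u_n)v_n-\cB(v_n),\qquad\lambda_nV\big(A(x,u_n)v_n-\cH(v_n)\big)
\]
tend to $0$ in $L^1$; the last one vanishes identically if $u\in X_0$. Also, $\int\mathcal A(x,\nabla u)\cdot\nabla v_n\to0$. Since $\langle J'_{\lambda_n}(u_n),v_n\rangle\to0$, we conclude that
\begin{equation}\label{p3}
\int D_n+P_n=\theta\int\cB(v_n)+o(1).
\end{equation}
Next, $\one_{\Omega_n}\to0$ a.e. So \eqref{elem} and (BL) apply to the products of $\one_{\Omega_n}$ with $D_n-\cH(\nabla v_n)$, with $e_j(u_n)-e_j(v_n)$, and with $\cB_j(u_n)-\cB_j(v_n)$. Together with \eqref{p3} and Step 1, this gives
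\begin{gather}
Q_n+P_n\le\theta\int\cB(v_n)+o(1),\label{p4}\\
\int_{\Omega_n}\Big[\Big(\frac1{p_j}-\frac1m\Big)e_j(v_n)+\Big(\frac1m-\frac1{r_j}\Big)\theta\cB_j(v_n)\Big]\le d+o(1),\qquad j=1,2.\label{p5}
\end{gather}

\smallskip
\textbf{Step 3: the estimate below the threshold.} Suppose $d<d^*(\theta)$. We claim that there are $\vartheta<1$ and $\Lambda<\infty$, independent of the sequence, such that
\begin{equation}\label{p6}
\theta\int\cB(v_n)\le\vartheta Q_n+\Lambda Y_n\qquad\text{for large }n .
\end{equation}
In this step, enlarge $M$ so that $M\ge\theta\|c_j\|_{L^\infty}$. Choose $d<d'<d''<d^*(\theta)$. Then choose $\gamma>0$ so small that $\cE_j\ge d''$ a.e.\ in $\Sigma_j^\gamma$ for $j=1,2$. Equivalently,
\[
\theta c_j\le\Gamma(p_j)\ \text{ a.e. in }\Sigma_j^\gamma,\qquad\Gamma(k):=\big(S_k^N(Nd'')^{-k}\big)^{1/(N-k)} .
\]
Fix $j$. We apply Theorem~\ref{T.key} to $v_n$ with
\[
c:=\theta c_j(w_j|v_n|)^{r_j-p_j^*}\ \text{ on }\Sigma_j^\gamma\cap\{w_j|v_n|>1\},\qquad c:=0\ \text{ elsewhere}.
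\]
Thus $c\le\theta c_j\one_{\Sigma_j^\gamma}$ and $c\,g_j(v_n)\le\theta\cB_j(v_n)$.

Fix $x$, put $k:=p_j(x)$, and let $\beta\leq M^2$ and $\mu\leq M$ be the last two arguments of $\Phi$ in $\Theta(x)$. Let $o_\delta(1)$ denote quantities tending to $0$ with $\delta$, uniformly in $x$ and in the sequence. On $B_\delta(x)$ we have $1/p_j\ge1/k-o_\delta(1)$. At points of this ball where $c\ne0$, we have $1/r_j\le1/k^*+\gamma+o_\delta(1)$. Hence \eqref{p5} implies
\[
\Big(\frac1k-\frac1m\Big)\mu+\Big(\frac1m-\frac1{k^*}\Big)\beta\le d+o(1)+2M^2\big(\gamma+o_\delta(1)\big)\le d',
\]
provided $\gamma,\delta$ are small and $n$ is large. Since $k<m\le k^*$, the two coefficients are nonnegative, and their sum is $1/N$. So $\min\{\beta,\mu\}\le Nd'$, and
\[
\Phi(k,\Gamma(k),\beta,\mu)=\min\Big\{\Big(\frac\beta{Nd''}\Big)^{\frac kN},\Big(\frac\mu{Nd''}\Big)^{\frac k{N-k}}\Big\}\le\Big(\frac{d'}{d''}\Big)^{1/N}.
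\]
As $\esssup_{B_\delta(x)}c\le\Gamma(k)+o_\delta(1)$, we can fix $\delta$ and $\vartheta_0<1$, independent of the sequence, such that $\Theta\le\vartheta_0$ everywhere for large $n$.

Given $\eps>0$, we have for all large $T$
\begin{equation}\label{p7}
\theta\cB_j(v_n)\le c\,g_j(v_n)+\eps\cG(v_n)\qquad\text{on }\{|v_n|>T\}.
\end{equation}
This is clear on $\Sigma_j^\gamma\cap\{w_j|v_n|>1\}$. Elsewhere, use $\cG(v_n)\ge T$ and the following three cases.
\begin{itemize}
\item If $w_j|v_n|\le1$, then $\cB_j(v_n)\le\|c_j\|_{L^\infty}$.
\item If $r_j\le p_j^*-\gamma$, then $\cB_j(v_n)\le\eps'g_j(v_n)+C_{\eps'}$ for every $\eps'>0$.
\item If $j=1$ and $(q-p)a\ge\gamma$, then $a\ge\gamma/N$ and $q^*-p^*\ge\gamma/a^+$. So $\cB_1(v_n)\le CT^{-\gamma/a^+}g_2(v_n)$.
\end{itemize}
Combining \eqref{key}, \eqref{p7} and \eqref{low}, and summing over $j$, we get
\[
\theta\int\cB(v_n)\le(\vartheta_0+2\eps)Q_n+4\eps\int\cG(v_n)+\theta C_TY_n .
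\]
By \eqref{p1}, this proves \eqref{p6} once $\vartheta_0+2\eps+4\eps C_1<1$.

\smallskip
\textbf{Step 4: conclusion.} In case (b), choose $K<V_\infty$ with $\lim\lambda_nK>\Lambda$. Then \eqref{p2}, \eqref{p4} and \eqref{p6} give $Q_n+P_n\to0$. In case (a), the same follows from \eqref{p1}, if we fix $K\in(0,V_\infty)$ and take $\theta_0:=\min\{1,\lambda_0K\}/C_1$.

Now \eqref{p1}--\eqref{p3} give $\int D_n\to0$. Along a subsequence $D_n\to0$ a.e., so $\nabla v_n\to0$ a.e.\ by strict monotonicity. By \eqref{elem} and (BL), $D_n-\cH(\nabla v_n)\to0$ in $L^1$. Hence $\cM_{\lambda_n}(v_n)\to0$.
\end{proof}

For admissible $(j,y)$ with $c_j(y)>0$, let $k=p_j(y)$ and define
\[
I(U):=\frac1k\int|\nabla U|^k-\frac{\theta c_j(y)}{k^*}\int|U|^{k^*},\qquad U\in D^{1,k}(\RN).
\]
A positive multiple $\bar U$ of the Aubin--Talenti function is a critical point of $I$, and
\[
I(\bar U)=\max_{t\ge0}I(t\bar U)=\cE_j(y).
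\]

\begin{proof}[\textbf{Proof of Theorem~\ref{T.ps}}]
Part (i) follows from Lemma~\ref{L.ps}; we may assume $d>0$ because $d^*(\theta)>0$.

For (ii), let $\mathcal L$ be the set of levels that admit a Palais--Smale sequence with $\int\cH(u_n)\to0$. It is closed, by a diagonal argument, and $\mathrm{(PS)}_c$ fails at each nonzero $c\in\mathcal L$. Let $(j,y)$ be admissible with $c_j(y)>0$. We claim that, for $U\in C_c^\infty(\RN)$,
\begin{equation}\label{claim}
\lim_{\rho\to0}J_\lambda(U_\rho)=I(U),\qquad\limsup_{\rho\to0}\|J'_\lambda(U_\rho)\|\le\|I'(U)\| .
\end{equation}
By Lemma~\ref{L.bub} and \eqref{sub}, the terms of $J_\lambda(U_\rho)$ coming from $V$, from $f$ and from the other phase tend to $0$, and the first limit follows. By Young's inequality, the contributions of these terms to $\langle J_\lambda'(U_\rho),\varphi\rangle$ also tend to $0$, uniformly for $\|\varphi\|_\lambda\le1$.

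Take any $\varphi^\rho$ with $\|\varphi^\rho\|_\lambda\le1$, and put $\psi^\rho(\xi):=w_j(y)\rho^{N/k-1}\varphi^\rho(y+\rho\xi)$. For each $R$, \eqref{A1} and Corollary~\ref{C.emb} give
\[
\int_{B_R}|\nabla\psi^\rho|^{p_j(y+\rho\xi)}\diff\xi\le1+o(1),\qquad\int_{B_R}|\psi^\rho|^{p_j^*(y+\rho\xi)}\diff\xi\le C+o(1),
\]
with $C$ independent of $R$. So every sequence $\rho\to0$ has a subsequence along which $\psi^\rho\to\psi$ a.e., and weakly in $W^{1,h}_{\rm loc}$ for all $h\in(1,k)$. Fatou's lemma gives $\psi\in L^{k^*}(\RN)$. Young's inequality gives $\int_{B_R}|\nabla\psi|^h\le1+(1-h/k)|B_R|$. Letting $h\to k$ and then $R\to\infty$, we find $\|\nabla\psi\|_{L^k}\le1$. After the change of variables, the coefficients of $\nabla\psi^\rho$ and $\psi^\rho$ in the two remaining terms converge uniformly on the support of $U$. Hence $\langle J_\lambda'(U_\rho),\varphi^\rho\rangle\to\langle I'(U),\psi\rangle$, which proves \eqref{claim}.

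Let $U\to\bar U$ in $D^{1,k}(\RN)$ and take a diagonal sequence. This gives $\cE_j(y)\in\mathcal L$. Since $\mathcal L$ is closed, it contains all finite values of $\cE_j$ on $Z_j$, and also $\inf_{Z_j}\cE_j$ if this is finite.

It remains to identify $d^*(\theta)$. The sets $\Sigma_j^\gamma$ are open and $\cE_j$ is continuous, so the essential infima are infima. As $\Sigma_2^\gamma=\{a>0\}$, the entry for $j=2$ is $\inf_{Z_2}\cE_2$. The closures of the $\Sigma_1^\gamma$ decrease to $Z_1$. So the entry for $j=1$ is $\inf_{Z_1}\cE_1$, by compactness in the first case and because $\cE_1$ is constant in the second.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.ex}}]
For $u\ne0$, \hyp S shows that $t\mapsto t^{-m}\langle J'_\lambda(tu),tu\rangle$ is strictly decreasing on $(0,\infty)$, positive near $0$, and negative for large $t$. Hence $t\mapsto J_\lambda(tu)$ increases to a unique maximum and then decreases; it tends to $-\infty$. This remains true for $\theta=0$. In particular, every nontrivial critical point has energy at least $d_\lambda$.

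For small $\|u\|_\lambda$, we have $J_\lambda(u)\ge\frac1{q^+}\|u\|_\lambda^{q^+}-C\|u\|_\lambda^m$. So the minimax level over paths from $0$ to $\{J_\lambda<0\}$ lies in $(0,d_\lambda]$. By the minimax principle \cite[Chapter 2]{Wi}, there is a Palais--Smale sequence at this level. Whenever Lemma~\ref{L.ps} applies with some $d\ge d_\lambda$, we obtain a nontrivial critical point of energy at most $d_\lambda$. It is then a ground state, with energy exactly $d_\lambda$.

For (i), use case (a), with $d$ equal to the value of $d_\lambda$ at $\theta=0$. For (ii), use case (b) with $d=d_\lambda$. For (iii), use case (b) with $d=d_\infty\ge d_\lambda$, $\lambda_0=1$ and $\lambda$ large.

Finally, let $\lambda_n\to\infty$ in (iii). Lemma~\ref{L.ps} gives $u_0\in X_0$ with $\|u_{\lambda_n}-u_0\|_{\lambda_n}\to0$ along a subsequence. Thus $u_{\lambda_n}\to u_0$ in $X$ and $\lambda_n\int V\cH(u_{\lambda_n})\to0$. Testing with elements of $X_0$ gives $J_\infty'(u_0)=0$. Also $J_\infty(u_0)=\lim d_{\lambda_n}\le d_\infty$, and this limit is positive because $d_\lambda$ is positive and nondecreasing in $\lambda$. So $u_0\ne0$, and $J_\infty(u_0)=\max_{t\ge0}J_\infty(tu_0)\ge d_\infty$. Hence $u_0$ is a ground state with energy $d_\infty$.
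\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T.bn}}]
Assume $y=0$, and put $k:=p_j(0)$ and $\beta:=\frac{N-k}{k(k-1)}$. Given a small $\eta>0$, choose $R\le1$ so that the hypotheses hold in $B_R$ and $p,q,p^*,q^*,\ell_j$ oscillate by less than $\eta/2$ there. Let $\chi\in C_c^\infty(B_R)$ satisfy $0\le\chi\le1$ and $\chi=1$ near $0$. Set $u_\rho:=\chi\bar U_\rho$, with $\bar U_\rho$ as in \eqref{bub}. The explicit form of $\bar U$ gives
\[
|\nabla u_\rho|\le CG_\rho,\qquad u_\rho\le C(\rho+|x|)G_\rho,\qquad G_\rho(x):=\rho^\beta(\rho+|x|)^{-\beta-N/k}.
\]
For $s\ge0$, $h>0$ and small $\rho$, polar coordinates give
\begin{equation}\label{int}
\int_{B_1}(\rho+|x|)^sG_\rho^h\le C|\log\rho|\,\rho^{\min\{\beta h,\ s+N-Nh/k\}} .
\end{equation}
For $x\in B_R$ and $Y\ge0$, the mean value theorem gives
\[
\Big|\frac1{p_j(x)}\Big(\frac{w_j(x)}{w_j(0)}Y\Big)^{p_j(x)}-\frac{Y^k}k\Big|\le C_\eta|x|^\alpha\big(Y^{k-\eta}+Y^{k+\eta}\big).
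\]
The same bound, with $k^*$ in place of $k$, holds for the critical term with its coefficient $c_j$.

Fix $t_1>1$ with $I(t_1\bar U)<0$. We compare $J_\lambda(tu_\rho)$ with $I(t\bar U)$ for $0\le t\le t_1$, discarding the negative terms of the other phase. By \eqref{int}, the errors are bounded by powers of $\rho$ with the following exponents, up to a loss $O(\eta)$ that also absorbs the logarithm. Here $p$ and $q$ are evaluated at $0$.
\begin{itemize}
\item Freezing the coefficients of phase $j$ and removing the cutoff: $\min\{\alpha,\beta k\}$.
\item The potential term of phase $j$: $\min\{k,\beta k\}$.
\item The gradient and potential terms of the other phase: $\min\{\beta q,\alpha\}$ if $j=1$ (take $s=\kappa(0)+\alpha$), and $\min\{\beta p,N(q-p)/q\}$ if $j=2$ (take $s=0$).
\end{itemize}
Each of these is at least $\sigma_j$. Hence, with $C'$ independent of $\eta$,
\[
J_\lambda(tu_\rho)\le I(t\bar U)+C\rho^{\sigma_j-C'\eta}-\int\frac{b_j}{\ell_j}(tw_ju_\rho)^{\ell_j},\qquad0\le t\le t_1 .
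\]
For $t\ge1/2$, integration over $B_\rho$ shows that the last integral is at least $C^{-1}\rho^{N-N(\ell_j(0)-\eta)/k^*}$. Since $N(1-\ell_j(0)/k^*)<\sigma_j$, we can fix $\eta$ so that this dominates the error as $\rho\to0$.

Thus, for small $\rho$, $J_\lambda(tu_\rho)<\cE_j(0)$ on $[1/2,t_1]$. The same holds on $[0,1/2]$, where $I(t\bar U)\le I(\bar U/2)<\cE_j(0)$. Finally $J_\lambda(t_1u_\rho)<0$, so the maximum along the ray is attained in $[0,t_1]$. This proves $d_\lambda<\cE_j(0)$. If $V=0$ near $0$, we may choose $R$ so that $u_\rho\in X_0$, and the bound for $d_\infty$ follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{C.all}}]
The functions $\cE_1,\cE_2$ are constant, so $d^*(\theta)\ge\min\{\cE_1,\cE_2\}$. Apply Theorem~\ref{T.bn} twice in the given ball: with $j=1$ and $\alpha=1-\kappa$ at a zero of $a$, and with $j=2$ and $\alpha=1$ at a point where $a>0$. This gives $d_\lambda\le d_\infty<d^*(\theta)$ for all $\lambda,\theta>0$. Theorem~\ref{T.ex} completes the proof.
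\end{proof}

\end{document}
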